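\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\begin{document}
\title{Chow Groups of Quotients without Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives a short proof of the quotient theorem of Edidin and Graham
(\cite[Theorem 2]{E-G}), the first of the principal results of their paper.
Let a linear algebraic group $G$ act properly on $X$, over a field of any
characteristic, with geometric quotient $\pi:X\to Y$. The theorem makes two
assertions:

\medskip

(1) The equivariant higher Chow groups of $X$ are rationally isomorphic to the
higher Chow groups of $Y$.

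\medskip

(2) The equivariant operational Chow ring of $X$ is rationally isomorphic to
the operational Chow ring of $Y$.

\medskip

\noindent
The stabilizers may be non-reduced, and $X$ may be singular. For smooth $X$,
the theorem is the source of the canonical intersection product on
$A_*(Y)\otimes\Q$.

The main difficulty is that $\pi$ need not be flat, so a pullback of cycles has
to be constructed. Previous work does this with a global finite cover. Extending
an argument of Vistoli \cite{Vi} for reduced stabilizers, Edidin and Graham
build a principal bundle which is finite and surjective over $X$, by making
repeated finite base changes until local sections can be glued. (Covers of this
kind go back to Seshadri \cite{Se}. Flat ones can be obtained from a Bertini
argument on the moduli space of a projective bundle \cite{K-V}.) They combine
the cover with a calculation of inseparable degrees, and then pass through an
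intermediate theory made from invariant cycles. The published version
\cite{E-G1} follows the same plan. For Deligne-Mumford stacks there is also a
comparison at the level of motives \cite{Ch}.

Our proof needs neither the global cover, nor the inseparable degrees, nor the
intermediate theory. It rests on one observation. The orbit map of a point
pushes $[G]$ forward to a multiple of the cycle of the scheme-theoretic fiber of
$\pi$, and {\em if $\pi$ is flat, this multiple is locally constant}. To check
this we may base change along $\pi$ itself, and then the diagonal provides a
section. Since $\pi$ can be flattened by blowing up, the pullback weighted by
these multiples is, after a blow-up, a constant times a flat pullback. All the
compatibilities needed for (1) and (2) follow at once. In the quasi-projective
setting of \cite{E-G}, flattening just means taking the graph of a rational map
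to a Hilbert scheme. Apart from this we use only basic intersection theory and
the localization and homotopy properties of higher Chow groups, on which the
original proof also depends.

Several ingredients are borrowed. Weighting cycles by their stabilizers is
classical (\cite[Example 1.7.6]{Fu}, \cite{Gi}, \cite{Vi}). The Noetherian
induction and generic transfer in the proof of (1), and the formula for the
inverse map in (2), are adapted from \cite{E-G} and \cite{Vi}. The use of
flattening to make a cycle act like a flat family comes from the theory of
relative cycles of Suslin and Voevodsky \cite{S-V}, although we quote none of
their results. Flattening has also been used recently to compare operational
theories on stacks \cite{C-I}.

The proof occupies Section \ref{main}. In Section \ref{integral} we show that it
also bounds the denominators, and in the appendix we recall the flattening
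lemma.

\section{Definitions and basic properties}
\subsection{Conventions and notation}
Schemes are of finite type over a field $k$, and a variety is an integral
scheme. We fix a linear algebraic group $G$ (smooth, but possibly disconnected)
of dimension $g$. Given $X\to Y$ and $T\to Y$, we write $X_T=X\times_YT$. Until
Section \ref{integral}, {\em all cycles have rational coefficients}.

Let $t$ be a regular function on $T$, and let $\alpha=\sum n_W[W]$ be a cycle on
a $T$-scheme such that $t$ vanishes identically on no $W$. Put
$t\cdot\alpha=\sum n_W[\mathrm{div}(t|_W)]$. At the level of cycles, this
operation commutes with proper pushforward and flat pullback
(\cite[Proposition 1.4, Lemmas 1.7.1 and 1.7.2]{Fu}).

\subsection{Quotients}\label{quot}
By a {\em quotient} we mean an invariant morphism $\pi:X\to Y$ such that:

\medskip

(Q1) the map $G\times X\to X\times_YX$, $(\gamma,x)\mapsto(\gamma x,x)$, is
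finite and surjective;

(Q2) $\pi$ is universally submersive: it is surjective, and for each $T\to Y$, a
subset of $T$ is closed if its inverse image in $X_T$ is closed.

\medskip

\noindent
A geometric quotient of a proper action, in the sense of \cite{Vi} and
\cite{E-G}, has these properties.\footnote{The definition in \cite{E-G} is meant
to be stable under base change, so submersive there means universally
submersive. The theorem requires this. Removing one preimage of the node from
the normalization of a split nodal cubic $Y$ gives a homeomorphism $\A^1\to Y$,
although $A_0(\A^1)=0$ and $A_0(Y)\ne0$.}
The map in (Q1) is surjective because the geometric fibers of $\pi$ are orbits,
and finite because it is proper with affine fibers.

Principal bundles are quotients. The conditions are preserved by base change,
and by replacing $X$ with an invariant closed subscheme having the same support,
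such as $X_{red}$. They have three immediate consequences.

\medskip

(a) For any $s:T\to X$, the map $G\times T\to X_T$,
$(\gamma,z)\mapsto(\gamma s(z),z)$, is finite and surjective. It is a base
change of the map in (Q1).

(b) An invariant closed subset of $X$ is the inverse image of a closed subset of
$Y$. It is a union of fibers by (Q1), so (Q2) applies.

(c) If $W$ is a variety over $Y$, the schematic closure of the generic fiber of
$X_W\to W$ is invariant, so by (b) its support is all of $X_W$. Thus each
component of $X_W$ dominates $W$, and by (a) it has dimension $\dim W+g$.

\subsection{Equivariant higher Chow groups}
Let $Z_i(T,m)$ be the group of $(i+m)$-cycles on $T\times\Delta^m$ whose
components meet all faces properly. The face maps have the form
$\alpha\mapsto t\cdot\alpha$, where $t$ is a coordinate on $\Delta^m$. The
homology groups of the resulting complex are the higher Chow groups $A_i(T,m)$,
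and $A_i(T,0)=A_i(T)$. We use two standard theorems.

\medskip

{\em Localization.} For $T'\subset T$ closed, the restriction
$Z_i(T,\cdot)/Z_i(T',\cdot)\to Z_i(T-T',\cdot)$ is a quasi-isomorphism
(\cite{Bl} for quasi-projective $T$, \cite[Theorem 1.7]{Le} in general).

{\em Homotopy.} The pullback $A_i(T,m)\to A_{i+l}(T\times\A^l,m)$ is an
isomorphism (\cite{Bl}; localization reduces the general case to the affine
one).

\medskip

Let $V$ be an $l$-dimensional representation of $G$, and let $U\subset V$ be an
invariant open set which is a principal bundle over a scheme $U/G$. Put
$X_G=(X\times U)/G$. As in \cite{E-G}, we work with $G$-schemes whose mixed
quotients $X_G$ are schemes. This property holds for principal bundles, and it
passes to invariant subschemes and to the schemes $X_T$, since
$(X_T)_G=X_G\times_YT$. By definition,
$$A^G_i(X,m)=A_{i+l-g}(X_G,m)\quad\mbox{when }
\mathrm{codim}(V-U)>\dim X-i,$$
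the groups for different $U$ being identified by flat pullbacks.

\subsection{Operational Chow groups}
A class $c\in A^*(Y)$ is a family of operators on the groups $A_*(T)$, for all
$T\to Y$, which commutes with proper pushforward, flat pullback and refined
Gysin maps (\cite[Chapter 17]{Fu}). The ring $A^*_G(X)$ is defined in the same
way, using the groups $A^G_*(X')$ for all $G$-maps $X'\to X$. If $X\to Y$ is a
quotient, then each $X'_G$ is a $Y$-scheme, so $c\in A^*(Y)$ acts on
$A_*^G(X')$. This defines a ring homomorphism
$$A^*(Y)\to A^*_G(X),\qquad c\mapsto c_G,$$
which is the map called $p^*$ in \cite{E-G}.

\section{Chow groups of quotients}\label{main}
\begin{thm}\label{quotient}
Let $\pi:X\to Y$ be a quotient.

(1) There are natural isomorphisms $A_i(Y,m)\simeq A^G_{i+g}(X,m)$ for all $i$
and all $m\ge0$.

(2) The map $A^*(Y)\to A^*_G(X)$ is an isomorphism of rings.
\end{thm}

{\bf Remarks.} (1) In \cite[Theorem 2]{E-G}, $X$ and $Y$ are quasi-projective
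varieties. The proof below does not need this restriction.

(2) Here operational classes act on rational Chow groups, as they do in the
proof given in \cite{E-G}. One may instead tensor the integral operational rings
with $\Q$. Proposition \ref{bounded} gives the theorem in that form too.

\subsection{The weighted pullback}
Let $y\in Y$, let $\Omega$ be an algebraically closed field containing $k(y)$,
and let $X_\Omega$ be the scheme-theoretic geometric fiber. For an
$\Omega$-point $x$ of $X_\Omega$, the orbit map $a_x:G_\Omega\to X_\Omega$ is
finite and surjective. The group $G(\Omega)$ permutes the components of
$X_\Omega$ transitively, and it fixes the cycles $a_{x*}[G_\Omega]$ and
$[X_\Omega]$. Hence
$$a_{x*}[G_\Omega]=w(y)\,[X_\Omega]$$
for a positive rational number $w(y)$, the {\em weight} of $\pi$ at $y$.
Changing $x$ composes $a_x$ with a right translation of $G_\Omega$, and both
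cycles are compatible with enlarging $\Omega$. So $w(y)$ depends only on $y$,
and the weight of $X_T\to T$ is the pullback of the function $w$. For a variety
$W$ over $Y$, let $w(W)$ be the weight at its generic point.

\begin{defn}
Let $p:X_G\to Y$ be the map induced by $\pi$. For a subvariety $W\subset Y$ set
$$\pi^\sharp[W]=w(W)\,[X_W],\qquad p^\sharp[W]=w(W)\,[(X_W)_G],$$
and extend by linearity. We use the same notation for the quotients $X_T\to T$.
\end{defn}

These maps raise dimension by $g$ and $l$ respectively. By \ref{quot}(c),
$\pi^\sharp[W]$ is the unique top-dimensional cycle on $X_W$ whose restriction
to the geometric generic fiber is $a_{x*}[G_\Omega]$. For a principal bundle
$w=1$, and both maps are flat pullbacks.

\begin{lemma}\label{push}
Let $\pi':X'\to Y'$ and $\pi:X\to Y$ be quotients, and let $f:X'\to X$ be a
proper $G$-map lying over a proper map $h:Y'\to Y$. Then, on cycles,
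$$f_*\pi'^\sharp=\pi^\sharp h_*\qquad\mbox{and}\qquad
f_{G*}p'^\sharp=p^\sharp h_*.$$
\end{lemma}
Proof. The second identity can be checked after pulling back to $X\times U$,
where it follows from the first. For the first, factor $f$ through $X_{Y'}$.
This leaves two cases.

Suppose that $h$ is the identity. The values of the two sides on $[W]$ agree on
the geometric generic fiber over $W$, because $f\circ a_x=a_{f(x)}$. So they are
equal.

Suppose that $X'=X_{Y'}$. Let $W'\subset Y'$ be a subvariety with image $W$. If
$\dim W<\dim W'$, both sides vanish on $[W']$. Otherwise $W'\to W$ is finite and
flat, of degree $n$ say, over a dense open set. Then $f_*[X_{W'}]=n[X_W]$ by
\ref{quot}(c), and $w(W')=w(W)$. \done

\subsection{Reduction to flat pullback}
The next lemma is the observation described in the introduction.

\begin{lemma}\label{constant}
If $\pi$ is flat, then $w$ is locally constant.
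\end{lemma}
Proof. We must show that $w(y)=w(y')$ whenever $y'$ specializes to $y$. Since
$\pi$ is flat and surjective, the specialization lifts to $X$. After base change
along $\pi$, we may therefore assume that $\pi$ has a section. By passing
through a chain of subvarieties, we may also assume that $Y$ is a variety with
generic point $y'$, and that the closure $D$ of $y$ has codimension one. After
shrinking $Y$ around $y$, there is a regular function $t\neq0$ with
$t\cdot[Y]=n[D]$ and $n>0$.

The section gives a finite $G$-map $f:G\times Y\to X$, and by Lemma \ref{push}
$$f_*[G\times Y]=w(Y)[X],\qquad f_*[G\times D]=w(D)[X_D].$$
Apply $t\,\cdot$ to the first equation. Both $G\times Y$ and $X$ are flat over
$Y$, so we obtain $n\,f_*[G\times D]=n\,w(Y)[X_D]$. Comparison with the second
equation gives $w(D)=w(Y)$. \done

\begin{prop}\label{key}
Let $W$ be a variety over $Y$. There are a proper birational map of varieties
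$W'\to W$ and a closed subscheme $\iota:E\hookrightarrow(X_{W'})_G$, with
$\rho:E\to W'$ flat, such that
$$p^\sharp=w(W)\,\iota_*\rho^*$$
on the cycles of $W'$. This identity persists after any base change $T\to W'$.
\end{prop}
Proof. Choose $W'$ so that the schematic closure $S\subset X_{W'}$ of the
generic fiber is flat over $W'$ (Appendix, Lemma \ref{flatten}). By
\ref{quot}(c), $S\to W'$ is a quotient. Its weight is constant by Lemma
\ref{constant}, and the generic fiber shows that the constant is $w(W)$. Take
$E=S_G$, and apply Lemma \ref{push} to the inclusion $S_T\hookrightarrow X_T$.
\done

\paragraph{Example} Let $G=\{\pm1\}$ act on $X=\A^2$ by scalars, in
characteristic different from $2$, so that $Y$ is a quadric cone. The fiber over
the vertex has length $3$, so $w=2/3$ there, while $w=1$ elsewhere. For $W=Y$ we
can take $W'$ to be the blow-up of the vertex. Then $S$ is the blow-up of $\A^2$
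at the origin, a flat double cover of $W'$ of weight $1$.

\begin{cor}\label{commute}
Let $T$ be a scheme over $Y$.

(a) $p^\sharp$ gives a map of complexes
$Z_i(T,\cdot)\to Z_{i+l}((X_T)_G,\cdot)$.

(b) On Chow groups, $p^\sharp(c\cap\alpha)=c\cap p^\sharp\alpha$ for all
$\alpha\in A_*(T)$ and all bivariant classes $c\in A^*(T'\to T)$. In particular
$p^\sharp$ commutes with flat pullbacks, refined Gysin maps and operational
classes.
\end{cor}
Proof. The fibers of $p$ have dimension $l$, so $p^\sharp$, applied over
$T\times\Delta^m$, preserves proper intersection with the faces. Thus (a)
amounts to the identity of cycles $p^\sharp(t\cdot[W])=t\cdot p^\sharp[W]$, for
a variety $W$ over $Y$ and a non-zero regular function $t$ on $W$. Once (a) is
known, $p^\sharp$ acts on Chow groups, and (b) amounts to
$p^\sharp(c\cap[W])=c\cap p^\sharp[W]$.

The two identities have the same proof. All the operations involved commute with
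proper pushforward, so we may replace $W$ by the variety $W'$ of Proposition
\ref{key}. Then $p^\sharp=w(W)\,\iota_*\rho^*$, and both $t\,\cdot$ and
$c\,\cap$ commute with $\iota_*$ and $\rho^*$. \done

We obtain maps $p^\sharp:A_i(T,m)\to A^G_{i+g}(X_T,m)$. They are independent of
$U$, because flat pullback preserves the fundamental cycles $[(X_W)_G]$.

\subsection{Proof of part (1) of Theorem \ref{quotient}}\label{partone}
Fix $i$, and choose $U$ with $\mathrm{codim}(V-U)>\dim Y-i$. We show that
$p^\sharp:A_i(Y,m)\to A_{i+l}(X_G,m)$ is bijective for all $m$. The map of
complexes $p^\sharp$ commutes with the inclusion of a closed subscheme of $Y$
and with restriction to its complement. By localization, the five lemma and
Noetherian induction, we are free to replace $Y$ by a non-empty open set. By
Lemma \ref{push} we may also pass to reduced schemes. So let $Y$ be a variety
and let $X$ be reduced.

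Let $Z\subset X$ be the closure of a closed point of the generic fiber. After
shrinking $Y$, we may assume that $\pi$ is flat, with constant weight $\lambda$,
and that $q:Z\to Y$ is finite and flat. The action map
$f:G\times Z\to X_Z\to X$ is then finite and surjective. The locus where
$f_*{\cal O}_{G\times Z}$ is not locally free is closed and invariant, and it is
nowhere dense because $X$ is reduced. By \ref{quot}(b) we can remove it by
shrinking $Y$ again. Now $f$ is flat, and its degree is constant, by
\ref{quot}(b) and the connectedness of $Y$.

Since $(G\times Z)_G=Z\times U$, we have a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
Z\times U&\stackrel{F}{\longrightarrow}&X_G\\
{\scriptstyle r}\downarrow& &\downarrow{\scriptstyle p}\\
Z&\stackrel{q}{\longrightarrow}&Y
\end{array}
\end{equation}
of flat maps, in which $q$ and $F=f_G$ are finite and surjective. The equality
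$p^\sharp=\lambda p^*$ and Lemma \ref{push} give, respectively,
\begin{equation}\label{two}
F^*p^\sharp=\lambda\,r^*q^*,\qquad p^\sharp q_*=F_*r^*.
\end{equation}
The map $r^*:A_i(Z,m)\to A_{i+l}(Z\times U,m)$ is bijective by homotopy and
localization, because $Z\times(V-U)$ has dimension less than $i+l$. Moreover
$q^*$ is injective and $F_*$ is surjective, because $q_*q^*=\deg q$ and
$F_*F^*=\deg F$. So the first identity in (\ref{two}) shows that $p^\sharp$ is
injective, and the second shows that it is surjective. \done

\subsection{Proof of part (2) of Theorem \ref{quotient}}\label{parttwo}
By part (1), $p^\sharp:A_*(T)\to A^G_*(X_T)$ is bijective for every $T\to Y$.
For $d\in A^*_G(X)$ and $\alpha\in A_*(T)$, put
$$\Phi(d)\cap\alpha=(p^\sharp)^{-1}(d\cap p^\sharp\alpha).$$
Lemma \ref{push} and Corollary \ref{commute}(b) show that $\Phi(d)$ belongs to
$A^*(Y)$, and that $\Phi(c_G)=c$. It remains to prove that $\Phi$ is injective.

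Suppose that $\Phi(d)=0$, so that $d$ annihilates every group $A^G_*(X_T)$. Let
$X'\to X$ be any $G$-map. In any given degree, the flat pullback from
$A^G_*(X')$ to $A^G_*(X'\times U)$ is bijective once $V-U$ has large
codimension. To show that $d$ annihilates $A^G_*(X')$, we may therefore replace
$X'$ by $X'\times U$, and assume that $X'$ is a principal bundle over a scheme
$T$.

The map $X'\to Y$ descends to $T$, and we get a $G$-map $j:X'\to X_T$. It is
finite, since after the faithfully flat base change $X'\to T$ it becomes the map
$G\times X'\to X_{X'}$ of \ref{quot}(a). Let $p'^\sharp$ be the weighted
pullback of the quotient $X'\to T$. Then $j_*p'^\sharp=p^\sharp$ by Lemma
\ref{push}, so $j_*$ is bijective by part (1). For $\beta\in A^G_*(X')$ we have
$j_*(d\cap\beta)=d\cap j_*\beta=0$. Hence $d\cap\beta=0$. \done

\section{Integral coefficients}\label{integral}
In this section cycles and operational classes have integer coefficients. The
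square (\ref{square}) is stable under base change, and this makes the
denominators in the proof uniform.

\begin{prop}\label{bounded}
Let $X\to Y$ be a quotient. There are positive integers $N$ and $M$ with the
following properties.

(1) The map $\phi=Np^\sharp:A_i(T,m)\to A^G_{i+g}(X_T,m)$ is defined integrally,
and $M$ annihilates its kernel and cokernel, for all $T\to Y$, $i$ and $m$.

(2) A power of $M$ annihilates the kernel and cokernel of $A^*(Y)\to A^*_G(X)$.
In particular $A^*(Y)\otimes\Q\simeq A^*_G(X)\otimes\Q$.
\end{prop}
Proof. (1) By generic flatness and Lemma \ref{constant}, $w$ takes finitely many
values. The induction in Section \ref{partone} divides $Y$ into finitely many
strata, each with a square (\ref{square}) and a constant $\lambda$. Let $N$ be a
common denominator for these constants and the values of $w$. Groups of cycles
are torsion free, so Lemma \ref{push} (for the quotients $X_T\to T$),
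Proposition \ref{key} and the identities (\ref{two}) hold integrally after
multiplication by $N$. The proof of Corollary \ref{commute} then applies to
$\phi$.

If $T$ is a scheme over one stratum, base change (\ref{square}) to $T$, with
$V-U$ of large codimension. The identities (\ref{two}) show that
$N\lambda\deg q$ annihilates the kernel of $\phi$, and that $N\deg F$
annihilates the cokernel. For arbitrary $T$, apply localization once for each
stratum. The diagram chase of the five lemma gives a bound $M$ which depends
only on these integers.

(2) For $\beta\in A^G_*(X_T)$, choose $\alpha$ with $\phi\alpha=M\beta$, and set
$\psi\beta=M\alpha$. This is independent of the choice of $\alpha$. It follows
that $\psi$ is a homomorphism which commutes with the same operations as $\phi$,
and that $\psi\phi$ and $\phi\psi$ are multiplication by $M^2$. Thus
$\Phi(d)=\psi\circ d\circ\phi$ defines an additive map
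$\Phi:A^*_G(X)\to A^*(Y)$ with $\Phi(c_G)=M^2c$. So $M^2$ annihilates the kernel
of $c\mapsto c_G$.

If $\Phi(d)=0$, then $M^4d$ annihilates every $A^G_*(X_T)$. In the notation of
Section \ref{parttwo}, $p'^\sharp$ is flat pullback to an open subset of a
vector bundle over $T$, so it is surjective integrally
(\cite[Propositions 1.8 and 1.9]{Fu}). Since $Nj_*p'^\sharp=\phi$, the kernel of
$j_*$ is annihilated by $M$. The argument of that section now gives $M^5d=0$.
For arbitrary $d$, apply this to $M^2d-\Phi(d)_G$, which lies in the kernel of
$\Phi$. We find that $M^7d=(M^5\Phi(d))_G$. \done

\section{Appendix}
We recall the general fact about morphisms which was used in Proposition
\ref{key}. It does not involve a group action.

\begin{lemma}\label{flatten}
Let $X\to Y$ be a morphism, and let $W$ be a variety over $Y$. There is a proper
birational map of varieties $W'\to W$ such that the schematic closure $S$ of the
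generic fiber of $X_{W'}\to W'$ is flat over $W'$.
\end{lemma}
Proof. Suppose first that $X$ is locally closed in $\PP^n$, as it is in the
theorem of \cite{E-G}. The schematic closure in $\PP^n_{k(W)}$ of the generic
fiber of $X_W\to W$ defines a rational map from $W$ to a Hilbert scheme of
$\PP^n$. Let $W'$ be the closure of its graph, which is proper over $W$ because
the Hilbert scheme is projective. The universal family pulls back to a closed
subscheme $\overline S\subset\PP^n\times W'$. It is flat over $W'$, so it is the
schematic closure of its generic fiber. Hence $S$ is open in $\overline S$, and
is flat over $W'$.

For arbitrary $X$ the statement is \cite[Part I, Th\'eor\`eme 5.2.2]{R-G},
combined with generic flatness. \done

\end{document}
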